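\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Nm}{Nm}

\title{Pfaffian and determinantal tau functions: the converse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van de Leur and Orlov proved that the square of a large BKP tau function is the restriction of a special two-component KP tau function to opposite times. We prove that every two-component KP tau function is determined by this restriction, up to a transposition and an exponential factor. Hence their construction gives all solutions of the square relation. We then ask whether a restriction that is merely a perfect square must have a BKP square root. It must for polynomial tau functions and for tau functions of smooth curves of genus at least 3. In genus 2 it need not.
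\end{abstract}

\section{Introduction}

The square of a tau function of type B is a restricted tau function of type A. This was found by Date, Jimbo, Kashiwara and Miwa \cite{DJKM} for the small BKP hierarchy, and by Adler, Shiota and van Moerbeke \cite{AMS} for the Pfaff lattice. Van de Leur and Orlov \cite[Proposition 1]{LO} proved it for the large BKP hierarchy of \cite{KL}. If $\tau^B$ is the BKP tau function of a group element $h$, and $\tau$ is the two-component KP tau function of $g=h\hat h$, then, with suitable signs of the vacua,
\begin{equation}\label{square}
\tau_n(s,-s)=\tau^B_n(s)^2,\qquad n\in\mathbb Z .
\end{equation}
We call this $\tau$ the \emph{lift} of $\tau^B$.

Later work makes such lifts explicit \cite{BHH,HO,L}. It also describes the reductions of types B and C by constraints on the Lax operators, or on the tau function off the restricted times \cite{GWRC,KZ1,KZ2,Z}. These results start from a reduced solution or assume such a constraint. We know of none that starts only from the \emph{restriction}
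\[
F_n(s)=\tau_n(s,-s)
\]
of an arbitrary tau function. We prove the following.
\begin{enumerate}
\item Two formal two-component tau functions $\tau,\tilde\tau$ have the same restriction if and only if
\[
\tilde\tau_n=e^{\sum_k c_k(t^{(1)}_k+t^{(2)}_k)}\,\tau_n(t^{(1)},t^{(2)})
\qquad\text{or}\qquad
\tilde\tau_n=e^{\sum_k c_k(t^{(1)}_k+t^{(2)}_k)}\,\tau_n(-t^{(2)},-t^{(1)})
\]
for some constants $c_k$. No genericity is assumed (Proposition \ref{rigid}).
\item Relation \eqref{square} holds for some BKP tau function if and only if $\tau$ is a lift times such an exponential (Proposition \ref{converse}).
\item Suppose only that the $F_n$ are squares of entire functions. Then \eqref{square} holds for some BKP tau function if $\tau$ is polynomial, or if it comes from a smooth curve of genus at least 3. It can fail in genus 2, even when every $F_n$ has zeros (Propositions \ref{poly}--\ref{genus2}).
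\end{enumerate}
Section 6 treats the two-sided hierarchy and the small BKP hierarchy, and Section 7 the semi-infinite Toda lattice.

The first result rests on Loewy's theorem on principal minors \cite{Lo}. For versions of that theorem for kernels see \cite{St,Ma}, and for the role of principal minors in the CKP hierarchy see \cite{AHH}. We begin by fixing the notation, which is close to that of \cite{LO}.

\paragraph{Fermions and the multicomponent KP hierarchy.}
For $a=1,\dots,r$ let
\[
\psi^{(a)}(z)=\sum_i\psi^{(a)}_iz^i,\qquad \psi^{\dag(a)}(z)=\sum_i\psi^{\dag(a)}_iz^{-i-1}
\]
be charged free fermions, with $\psi^{(a)}_i|0\rangle=\psi^{\dag(a)}_{-1-i}|0\rangle=0$ for $i<0$. Put $\alpha^{(a)}_k=\sum_i{:}\psi^{(a)}_i\psi^{\dag(a)}_{i+k}{:}$ and
\[
H(t)=\sum_{a,\,k>0}t^{(a)}_k\alpha^{(a)}_k,\qquad \xi(s,z)=\sum_{k>0}s_kz^k,\qquad [x]=(x,x^2/2,x^3/3,\dots).
\]
We allow infinite sums in the Fock space. A \emph{tau function} is a family of formal power series $\tau_\bn(t)=\langle\bn|e^{H(t)}|v\rangle$, $\bn\in\mathbb Z^r$, where $v\ne0$ has total charge zero and $\sum_{a,i}\psi^{(a)}_iv\otimes\psi^{\dag(a)}_iv=0$. For $r=2$ we write $\tau_n=\tau_{(n,-n)}$.

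For $w\in\C((z^{-1}))^r$ put $\psi[w]=\sum_a\res w_a(z)\psi^{(a)}(z)$, where $\res$ is the coefficient of $z^{-1}$. Let
\[
W=\{w:\ \psi[w]v=0\}.
\]
By Sato's theory \cite{Sa}, the spaces $W$ so obtained are exactly those whose projection to $\C[z]^r$ is Fredholm of index zero. Up to a factor, $v$ is the only vector of charge zero killed by $\psi[W]$.

Give $t^{(a)}_k$ weight $k$, and let $S_\lambda$ denote the Schur functions.

\begin{Lemma}\label{lead}
For $r=1$, the part of lowest weight of a tau function is a multiple of some $S_\lambda$. So is the part of highest weight of a polynomial tau function. For $r=2$, some $F_n$ is nonzero.
\end{Lemma}
\begin{proof}
The bilinear equation is homogeneous for the energy and for the first charge. Take the component of $v$ of extreme energy, and in it the component of lowest first charge. This is again a solution. Its space $W$ is stable under both gradings, so it is spanned by monomials, and its tau function is a product of Schur functions. For $r=2$ it follows that the lowest part of some $F_n$ is a nonzero multiple of $S_\lambda(s)S_\mu(-s)$.
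\end{proof}

\paragraph{The large BKP hierarchy and the lift.}
Let $r=2$ and adjoin one more pair of fermions $\chi,\chi^\dag$ with $\chi^\dag|0\rangle=0$. As in \cite{LO}, define two anticommuting systems $\psi(z),\psi^\dag(z),\varphi$ and $\hat\psi(z),\hat\psi^\dag(z),\hat\varphi$ by
\begin{equation}\label{split}
\begin{aligned}
\sqrt2\,\psi^{(1)}&=\psi-i\hat\psi,&\quad \sqrt2\,\psi^{(2)}&=\psi^\dag-i\hat\psi^\dag,&\quad \sqrt2\,\chi&=\varphi-i\hat\varphi,\\
\sqrt2\,\psi^{\dag(2)}&=\psi+i\hat\psi,& \sqrt2\,\psi^{\dag(1)}&=\psi^\dag+i\hat\psi^\dag,& \sqrt2\,\chi^\dag&=\varphi+i\hat\varphi .
\end{aligned}
\end{equation}
For $(w,c)\in\C((z^{-1}))^2\oplus\C$ put
\[
b(w,c)=\res\,(w_1\psi+w_2\psi^\dag)+c\varphi,\qquad\text{so that}\qquad b(w,c)^2=\res w_1w_2+\tfrac12c^2 .
\]
A large BKP tau function $\tau^B$ is the bosonic form of a pure spinor $h|0\rangle$, where $h$ is even in $\psi,\psi^\dag,\varphi$ \cite{KL}. Up to a factor, pure spinors correspond bijectively to their annihilators. These are the isotropic subspaces of $\C((z^{-1}))^2\oplus\C$ whose projection to $\C[z]^2$ has index zero.

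Let $\hat h$ be $h$ with hats on all fermions, and write
\begin{equation}\label{lift}
h\hat h|0\rangle=v+\chi v',
\end{equation}
with $v,v'$ free of $\chi$. The lift is the tau function of $v$. The proof of \eqref{square} in \cite[Section 4]{LO} uses only that $h$ is even, so it covers formal solutions. It gives \eqref{square} up to a sign depending only on $n$, which we absorb into $\langle n,-n|$.

\section{Tau functions with the same restriction}

Let $r$ be even, and let $a\mapsto\bar a$ exchange $2j-1$ and $2j$. Call charges and times \emph{antidiagonal} if $n_{\bar a}=-n_a$ and $t^{(\bar a)}=-t^{(a)}$. By the restriction of $\tau$ we mean its restriction to these. Two operations on tau functions preserve it.

The first is the \emph{gauge transformation}
\begin{equation}\label{gauge}
\tau_\bn(t)\mapsto\prod_a\kappa_a^{-n_a}\exp\Big(\sum_{a,k}c^{(a)}_kt^{(a)}_k\Big)\tau_\bn(t),\qquad \kappa_a=\kappa_{\bar a}\neq0,\quad c^{(a)}_k=c^{(\bar a)}_k .
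\end{equation}
It multiplies the $a$-th component of $W$ by $\kappa_a^{-1}\exp\sum_k c^{(a)}_kz^{-k}/k$. For $r=2$ the $\kappa_a$ have no effect.

The second is the \emph{transposition} $\tau\mapsto\tau^T$, induced by the automorphism
\begin{equation}\label{transp}
\psi^{(a)}(z)\mapsto(-1)^a\psi^{\dag(\bar a)}(z),\qquad \psi^{\dag(a)}(z)\mapsto(-1)^a\psi^{(\bar a)}(z),\qquad |0\rangle\mapsto|0\rangle .
\end{equation}
This sends $\alpha^{(a)}_k$ to $-\alpha^{(\bar a)}_k$. It fixes the fields $\psi^{(a)}(z)\psi^{\dag(\bar a)}(z)$, and therefore all vacua of antidiagonal charge. For $r=2$ we get $\tau_n^T(t^{(1)},t^{(2)})=\tau_n(-t^{(2)},-t^{(1)})$.

If $r>2$ and $\tau$ is a product, one can also transpose a single factor. The following condition excludes this. It is empty for $r=2$.
\begin{itemize}
\item[(C)] For every nonempty proper subset $A=\bar A$ of $\{1,\dots,r\}$, the sums $\sum_{a\in A}n_a$ with $\tau_\bn\neq0$ take both signs, and one of them has absolute value at least 2.
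\end{itemize}

\begin{Proposition}\label{rigid}
Let $\tau$ and $\tilde\tau$ have the same restriction. If $r>2$, assume that this restriction is nonzero and that $\tau$ satisfies {\rm(C)}. Then $\tilde\tau$ is a gauge transform of $\tau$ or of $\tau^T$.
\end{Proposition}

\begin{proof}
Let $s$ denote the antidiagonal times and $\K$ the fraction field of $\C[[s]]$. Choose an antidiagonal $\bm$ with $\tau_\bm(s)\ne0$; for $r=2$ this is possible by Lemma \ref{lead}. Define
\begin{equation}\label{kernel}
K^{ab}(z,w)=\langle\bm|\psi^{(a)}(z)\psi^{\dag(\bar b)}(w)e^{H(s)}|v\rangle\big/\tau_\bm(s).
\end{equation}
By bosonization, $K^{ab}$ is a Laurent series in $z^{-1},w^{-1}$ over $\K$ if $b\ne\bar a$, while
\begin{equation}\label{pole}
K^{a\bar a}(z,w)=\frac{(z/w)^{m_a}}{z-w}\,\frac{\tau_\bm(s-[z^{-1}]_a+[w^{-1}]_a)}{\tau_\bm(s)} .
\end{equation}
Here $[x]_a$ is the shift of $t^{(a)}$ by $[x]$.

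Take $2r$ indices $i$ with labels $a_i$, each label occurring twice, and independent variables $z_i$. Consider the matrix
\[
\bK_{ij}=K^{a_ia_j}(z_i,z_j)
\]
over the fraction field of $\K[[z_1^{-1},\dots,z_{2r}^{-1}]]$, and the matrix $\tilde\bK$ built in the same way from $\tilde\tau$. In Wick's formula \eqref{wick} put $b_i=a_i$ and $w_i=z_i$. The charge and the times on the right are then antidiagonal. Hence $\bK$ and $\tilde\bK$ have the same principal minors.

\emph{Step 1: $\bK$ satisfies the hypotheses of Loewy's theorem} (Appendix \ref{appwick}).
Call $i,j$ opposite if $a_j=\bar a_i$. Then $\bK_{ij}$ has a pole on $z_i=z_j$. So for distinct $i,i',j,j'$,
\begin{equation}\label{minor}
\bK_{ij}\bK_{i'j'}-\bK_{ij'}\bK_{i'j}\ne0\quad\text{if $i,j$ are opposite and }\bK_{i'j'}\ne0 .
\end{equation}
Call the four indices with labels $a,\bar a$ a block. The opposite pairs in a block form a 4-cycle.

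Let $A$ be as in (C), and suppose that $\tau_\bn\neq0$ with $\sum_{a\in A}n_a=-d<0$. Then some nonzero determinant \eqref{wick} has $d$ more rows than columns labelled in $A$. By Laplace expansion it has a nonzero $d\times d$ minor with rows labelled in $A$ and columns labelled outside $A$. Minors of size 1 or 2 of this kind occur in $\bK$ after renaming the variables. Thus (C) gives nonzero entries in both directions across any partition into unions of blocks, and rank at least 2 in one direction. Together with the 4-cycles, this shows that $\bK$ is irreducible.

Now let a partition $I,J$ with $|I|,|J|\ge2$ split some block. If it splits two blocks, or splits one block evenly, then two disjoint opposite pairs cross it, and \eqref{minor} applies. Otherwise we may assume that $I=\{i\}\cup I'$, where $I'$ is a nonempty union of blocks. Choose $i'\in I'$ and $j'\notin I'$ with $\bK_{i'j'}\ne0$. Each label occurs twice, so we can take $j'\ne i$, and then find $j\neq j'$ opposite to $i$. Again \eqref{minor} applies.

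\emph{Step 2: the kernels are conjugate.}
By \eqref{transp}, the kernel of $\tau^T$ is $(-1)^{a+b}K^{ba}(w,z)$. So, after replacing $\tau$ by $\tau^T$ if necessary, Loewy's theorem gives $\tilde\bK_{ij}=D_i\bK_{ij}D_j^{-1}$.

By \eqref{pole}, $R_a=\tilde K^{a\bar a}/K^{a\bar a}$ lies in $\K[[z^{-1},w^{-1}]]$, and $R_a(z,z)=1$. Since $R_a(z_i,z_j)=D_i/D_j$ when $a_i=a$ and $a_j=\bar a$, we have
\[
R_a(z,w)R_a(z',w')=R_a(z,w')R_a(z',w),\qquad R_a(z,w)R_{\bar a}(w,z)=1 .
\]
Setting $z'=w'=\infty$ gives $R_a(z,w)=d_a(z)/d_a(w)$, where
\[
d_a(z)=R_a(z,\infty)=\exp\Big(-\sum_{k>0} c^{(a)}_kz^{-k}/k\Big),\qquad c^{(a)}_k\in\K,\qquad d_{\bar a}=d_a .
\]
Thus $D_i=\kappa_{a_i}d_{a_i}(z_i)$ with $\kappa_a=\kappa_{\bar a}$, and we normalize $\kappa_1=1$.

Suppose that $K^{ab}\ne0$ with $a,b$ in different blocks. Then $\kappa_a/\kappa_b$ can be expressed in each of two disjoint pairs of variables $(z_i,z_j)$, so it lies in $\K$. By irreducibility all $\kappa_a$ lie in $\K$, and
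\[
\tilde K^{ab}(z,w)=\frac{\kappa_ad_a(z)}{\kappa_bd_b(w)}\,K^{ab}(z,w).
\]

\emph{Step 3: the conjugation does not depend on $s$.}
Insert the last formula into \eqref{wick}. We obtain, in $\K[[t]]$,
\[
\tilde\tau_\bn(s+t)=E_\bn\,\tau_\bn(s+t),\qquad E_\bn=\prod_a\kappa_a^{-n_a}\exp\sum_{a,k}c^{(a)}_kt^{(a)}_k .
\]
Use the $s^{(a)}_k$ with $a$ odd as coordinates. The derivation
\[
\partial/\partial s^{(a)}_k-\partial/\partial t^{(a)}_k+\partial/\partial t^{(\bar a)}_k
\]
kills every function of $s+t$. So it kills $E_\bn$ whenever $\tau_\bn\ne0$. The two $t$-derivatives of $E_\bn$ cancel, because $c^{(a)}=c^{(\bar a)}$. Hence these $E_\bn$ are independent of $s$.

Taking $\bn=\bm$ gives $c^{(a)}_k\in\C$. Taking $\bn=\bm-e_a+e_{\bar b}$ with $K^{ab}\neq0$ gives $\kappa_a/\kappa_b\in\C$, so all $\kappa_a\in\C$. Setting $s=0$ now gives \eqref{gauge}.
\end{proof}

\begin{Remark}
For $r=2$ the matrix $\bK$ has size 4. So it is enough that $F_n=\tilde F_n$ for $|n-m|\le2$, for one $m$ with $F_m\ne0$.
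\end{Remark}

\section{The converse of the relation between the tau functions}

In Sections 3--5 we take $r=2$. For $\rho\in1+z^{-1}\C[[z^{-1}]]$ consider the quadratic form
\[
Q_\rho(w)=\res\rho\,w_1w_2 .
\]

\begin{Lemma}\label{rank}
The lifts are exactly the tau functions for which $Q_1$ has rank at most one on $W$. The transpose of a lift is a lift.
\end{Lemma}
\begin{proof}
Since $\varphi^2\neq0$, an isotropic subspace of $\C((z^{-1}))^2\oplus\C$ is the graph of a linear form $\ell$ on a subspace $W$, with $Q_1=-\frac12\ell^2$ on $W$. Conversely, every $W$ of index zero on which $Q_1$ has rank at most one gives such a graph.

Let $h|0\rangle$ be the corresponding pure spinor. For $w\in W$ the vector $h\hat h|0\rangle$ is killed by $b=b(w,\ell(w))$ and by $\hat b$. By \eqref{split},
\[
b-i\hat b=\sqrt2\,(\psi[w]+\ell(w)\chi).
\]
Applying this to \eqref{lift} gives $\psi[w]v=0$. The vector $v$ has charge zero, since $h\hat h$ lies in $GL_\infty$ \cite{LO} (or in its completion), and it is nonzero by \eqref{square}. So the lift is the tau function of $W$.

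By \eqref{transp}, the space of $\tau^T$ is $\{(w_1,-w_2):w\in W^\perp\}$, where $\perp$ refers to $Q_1$. If $Q_1$ has rank at most one on $W$, then $W\cap W^\perp$ has codimension at most one in $W$. It has the same codimension in $W^\perp$, since both spaces have index zero. So $Q_1$ has rank at most one on $W^\perp$.
\end{proof}

\begin{Proposition}\label{converse}
For a two-component KP tau function $\tau$ the following are equivalent.
\begin{enumerate}
\item[(a)] Relation \eqref{square} holds for some large BKP tau function $\tau^B$.
\item[(b)] $\tau$ is a gauge transform of a lift.
\item[(c)] Some $Q_\rho$ has rank at most one on $W$.
\end{enumerate}
For given $\tau^B$, the tau functions satisfying \eqref{square} are exactly the gauge transforms of its lift and of the transpose of its lift.
\end{Proposition}
\begin{proof}
The last assertion is Proposition \ref{rigid}. With Lemma \ref{rank} it gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(a) is the theorem of \cite{LO}. Finally, the gauge transformations are the maps $W\mapsto\sqrt\rho\,W$, and $Q_1(\sqrt\rho\,w)=Q_\rho(w)$. So (b)$\Leftrightarrow$(c) by Lemma \ref{rank}.
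\end{proof}

\section{Perfect squares: polynomial tau functions}

We now drop the assumption that the square roots solve the BKP hierarchy. Every power series with nonzero constant term is a square, so a class of functions must be specified. Call $\tau$ polynomial if $v$ is a finite sum.

We first strengthen the known irreducibility of Schur functions \cite{Fa}. Write $t_o=(t_1,0,t_3,0,\dots)$, so that $[x]-[-x]=2[x]_o$. A rational function invariant under all shifts by $2[x]_o$ is constant, because its stabilizer is a linear subspace containing all these vectors.

\begin{Lemma}\label{irred}
Let $\sigma$ be a nonconstant polynomial KP tau function. Then $\sigma(t_o+[x]-[y])$ is irreducible in $\C[t_1,t_3,\dots,x,y]$, and $\sigma(t)$ is irreducible in $\C[t]$.
\end{Lemma}
\begin{proof}
Give $x,y$ weight 1. Skew Schur functions $S_{\lambda/\mu}$ with $\mu\subset\lambda$ are nonzero at $(t_1,0,0,\dots)$. So by Lemma \ref{lead} we may pass to the parts of highest weight and take $\sigma=S_\lambda$. Put
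\[
G=S_\lambda(t_o+[x]-[y])=\sum_\mu S_\mu([x]-[y])\,S_{\lambda/\mu}(t_o).
\]
For $\mu\ne\emptyset$, the factor $S_\mu([x]-[y])$ equals $(x-y)x^i(-y)^j$ if $\mu$ is the hook $(i+1,1^j)$, and vanishes otherwise. The diagram $\lambda$ contains a unique largest hook. Hence the top form of $G$ in $(x,y)$ is divisible by $x-y$ exactly once.

At $y=x$ we have $G=S_\lambda(t_o)$, which is nonzero and free of $x$. The same is then true of every factor of $G$. So a factor of positive degree in $(x,y)$ has top form divisible by $x-y$. In a factorization $G=G_1G_2$ we may therefore assume that $G_1=G_1(t_o)$.

Setting $y=-x$ and shifting $t_o$, we see that $G_1(t_o-2[x]_o)$ divides $S_\lambda(t_o)$. So it is free of $x$, and $G_1$ is constant. Thus $G$ is irreducible. A factorization of $S_\lambda(t)$ into factors of positive weight would give one of $G$.
\end{proof}

\begin{Proposition}\label{poly}
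Let $\tau$ be polynomial, and let $n$ be the least index with $\tau_n\ne0$. If $F_n$ and $F_{n+1}$ are squares of polynomials, then $\tau$ is a lift. In particular all $F_m$ are squares, and suitable square roots form a large BKP tau function.
\end{Proposition}
\begin{proof}
The space $W$ lies between $z^N\C[z]^2$ and $z^{-N}\C[z]^2$ for some $N$. We replace it by its closure in $\C((z))^2$, which does not change the rank of $Q_1$. The times may now take complex values.

Put $W_1=\{w_1:(w_1,0)\in W\}$ and $W_2=\{w_2:w\in W\}$. Rescale $w_1$ by $\varepsilon$ and let $\varepsilon\to0$. Then $W$ tends to $W_1\oplus W_2$, and the line of $v$ tends to that of its component of charge $(n,-n)$. Hence
\[
\tau_n=\sigma_1(t^{(1)})\sigma_2(t^{(2)}),
\]
where $\sigma_a$ is the KP tau function of $W_a$. Since $\sigma_1(s)\sigma_2(-s)$ is a square, Lemma \ref{irred} lets us normalize $\sigma_1(s)=\sigma_2(-s)=:\sigma(s)$.

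Reversing the signs of the times and the charge corresponds to taking the annihilator under the residue pairing. So $W_1$ is the annihilator of $W_2$. Therefore $Q_1(w)=q(w_2)$ on $W$, for a quadratic form $q$ on $W_2$. By Lemma \ref{rank} it remains to show that $q$ has rank at most one.

By the bilinear equation, $W$ contains the vector with components $\langle n,-n-1|e^{H(s,-s)}\psi^{\dag(a)}(z)|v\rangle$. These are
\[
w_1=\pm z^{-n-1}e^{-\xi(s,z)}\tau_{n+1}(s+[z^{-1}],-s),\qquad
w_2=\pm z^{n}e^{\xi(s,z)}\tau_{n}(s,-s+[z^{-1}]).
\]
For this vector $Q_1(w)=\pm F_nF_{n+1}$. Hence
\begin{equation}\label{qpsi}
q(\Psi(s))=\pm F_{n+1}(s),\qquad \Psi(s)=z^ne^{\xi(s,z)}\sigma(s-[z^{-1}]).
\end{equation}
The wave functions $\Psi(s)$ span a dense subspace of $W_2$. When $\sigma(s)\ne0$, the vector $\Psi(s)$ spans $W_2\cap z^ne^{\xi(s,z)}\C[z^{-1}]$ \cite{SW}.

Let $d$ be the degree of $\sigma(s-[x])$ in $x$, so that $W_2\subset z^{n-d}\C[[z]]$. For a generic $s^0$, let $p(z)$ be the multiple of $z^d\sigma(s^0-[z^{-1}])$ with $p(0)=1$. Its coefficient $p_d$ of $z^d$ is nonzero.

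On the affine hyperplane of elements $u=z^{n-d}(1+O(z))$ of $W_2$, define $s(u)$ by
\[
u=z^{n-d}p(z)e^{\xi(s(u),z)} .
\]
Each $s_k(u)$ is a polynomial in the coefficients of $u$. The polynomial $\sigma(s(u))$ is nonzero, because $s(u)$ takes the value $s^0$. Uniqueness of the wave function gives $p_d\Psi(s(u))=\sigma(s(u))\,u$. By \eqref{qpsi},
\[
\sigma(s(u))^2\,q(u)=\pm p_d^2\,F_{n+1}(s(u)).
\]
The right side is a square. So $q$ is the square of an affine function on the hyperplane, and hence the square of a linear form on $W_2$.
\end{proof}

\section{Perfect squares: theta functions}

Let $C$ be a compact Riemann surface of genus $g$ with two points $p_1\ne p_2$, local coordinates $z^{-1}$ at them, and a line bundle $\mathcal L$ of degree $g-1$. Trivialize $\mathcal L$ near $p_1,p_2$ so that regular sections have expansions in $z^{-1}\C[[z^{-1}]]$. Let $W$ consist of the expansions of the meromorphic sections that are regular off $p_1,p_2$. Its tau function is \cite{Kr,SW}
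\begin{equation}\label{theta}
\tau_n(t)=\pm e^{q(n,t)}\,\theta\Big(e+n\Delta+\sum_{a,k}t^{(a)}_kU^{(a)}_k\Big).
\end{equation}
Here $q$ has degree at most 2, and $\theta$ defines the divisor $\Theta\subset\mathrm{Pic}^{g-1}C$ of effective classes. The vectors $e$ and $\Delta$ represent $\mathcal L$ and $p_2-p_1$. Up to a common sign, $U^{(a)}_k$ is the functional $\omega\mapsto\res_{p_a}z^k\omega$ on $H^0(K_C)$.

Let $V$ be the span of the vectors $U^{(1)}_k-U^{(2)}_k$. Its annihilator $\Omega$ consists of the holomorphic differentials with equal expansions at $p_1$ and $p_2$. Call $F_n$ an \emph{entire square} if, in any finite number of times, it is the square of an entire function (possibly zero). Equivalently, $\theta$ is the square of an entire function on $e+n\Delta+V$.

Prym varieties give examples \cite{Fay,Mu}. The next result is a converse, in the spirit of Welters' theorem on curves of twice the minimal class \cite{W}. The facts on curves that we use are stated in Appendix \ref{appcurves}.

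\begin{Proposition}\label{curves}
If $g\ge3$ and all $F_n$ are entire squares, then \eqref{square} holds for a large BKP tau function.
\end{Proposition}
\begin{proof}
\emph{Step 1: $\dim\Omega\ge2$.}
Suppose not, so that $\dim V\ge g-1$. We first check that $\theta$ has a zero on $e+V$; compare \cite{Ax}. Otherwise, for $0\neq U\in V$, the function $\theta(e+\zeta U)$ has order at most 2 and no zeros. So the abelian function $\partial_U^3\log\theta$ vanishes on this line, and hence on its Zariski closure. That closure is a translate of a nonzero abelian subvariety, and it meets the ample divisor $\Theta$. The parallel line through a point of intersection has the same closure, so it is not contained in $\Theta$. Then $\partial_U^3\log\theta$ has a pole on it, a contradiction.

The zeros of $\theta$ on $e+V$ thus form a set of dimension at least $g-2\geq 1$. Since $\theta$ is a square there, $d\theta\in\Omega$ at each of them. As $\dim\mathrm{Sing}\,\Theta\le g-3$, infinitely many smooth points $D$ of $\Theta$ have $d\theta\in\Omega$. But the differential $d\theta$ vanishes on the divisor $D$, and a nonzero differential vanishes on only finitely many effective divisors. This is a contradiction.

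\emph{Step 2: $C$ is a double cover with at most two branch points.}
The functions with equal expansions at $p_1$ and $p_2$ form a subfield of $\C(C)$. It contains the ratios of elements of $\Omega$, so it defines a covering $\pi:C\to C'$. We have $\pi(p_1)=\pi(p_2)$, so $d=\deg\pi\ge2$.

For nonconstant $f\in\C(C')$, a holomorphic differential $\omega$ lies in $\Omega$ exactly when $\omega/df\in\C(C')$. Hence $\Omega=\pi^*H^0(K_{C'})$. So $C'$ has genus $g'\ge2$, and $V$ is the tangent space of the Prym variety $P$, of dimension $g-g'>0$.

By Lemma \ref{lead}, some translate $e+n\Delta+P$ is not contained in $\Theta$. On it $\Theta$ cuts twice a divisor. So the kernel $P\cap\pi^*J(C')$ of the induced polarization contains all 2-torsion points of $P$. This gives $g-g'\le g'$. The kernel is killed by $d$, so $d$ is even. If $R$ is the ramification divisor, then
\[
4g'-2\ \ge\ 2g-2\ =\ d(2g'-2)+\deg R .
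\]
Therefore $d=2$ and $\deg R\in\{0,2\}$.

\emph{Step 3: $\cN=\Nm\mathcal L$ is $K_{C'}$, or is $K_{C'}(b)$ for a branch point $b$.}
The translates $e+n\Delta+P$ exhaust $X=\Nm^{-1}(\cN)$. So the hypothesis says that $\Theta$ meets $X$ transversally nowhere.

Suppose that $\cN\ne K_{C'}$. Then $\cN$ is nonspecial and $\dim|\cN|=\dim P-1$. Consider the special subvariety (cf.\ \cite{Be})
\[
Z=\{D\in C^{(g-1)}:\ \pi_*D\in|\cN|\}.
\]
As a scheme, it is the preimage of $X$ under the Abel map. It is finite over $|\cN|$. If $D\in Z$ contains no fibre of $\pi$ and no ramification point, then $\pi_*$ is \'etale at $D$, so $Z$ is smooth at $D$ of dimension $\dim P-1$. If also $h^0(D)=1$, then $\Theta$ meets $X$ transversally at $D$. Thus
\begin{equation}\label{star}
\text{every $D\in Z$ with $h^0(D)=1$ contains a fibre of $\pi$ or a ramification point.}
\end{equation}
The set $\Theta\cap X$ is nonempty, and its components have dimension at least $\dim P-1=\dim Z$. So a general point $D$ of a component has $h^0(D)=1$, and $\pi_*D$ is a general member of $|\cN|$. By \eqref{star} and Bertini's theorem, the base divisor $B$ of $|\cN|$ contains a multiple point or a branch point.

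If $\pi$ is ramified, then $\deg\cN=2g'-1$. For a base point $b$, the bundle $\cN(-b)$ is special, so it equals $K_{C'}$, which has no base points. Hence $B=b$, and $b$ is a branch point, as claimed.

If $\pi$ is unramified, then $\deg\cN=2g'-2$. Clifford's theorem for $\cN(-B)$ gives $\deg B\le2$. So $B=2x$ and
\[
D=x_1+x_2+D',\qquad \pi^{-1}(x)=\{x_1,x_2\},
\]
where $\pi_*D'$ is reduced and avoids $x$. The intersection at $D$ is not transversal, so the differential vanishing on $D$ has the form $\pi^*\omega$. Then $\mathrm{div}\,\omega=\pi_*D'+x+y$, and $y\ne x$ because $\cN\ne K_{C'}$. Thus $\pi^*\omega$ vanishes on $D'+x_1$ but not on $D'+2x_1$. By Riemann--Roch,
\[
h^0(D'+2x_1)=h^0(D'+x_1)=1 .
\]
The divisor $D'+2x_1\in Z$ contradicts \eqref{star}. So $\cN=K_{C'}$ in this case.

\emph{Step 4: the rank condition.}
The coordinates at $p_1$ and $p_2$ descend to one coordinate at $\pi(p_1)$. By Step 3, the norm of a section $w\in W$ is a meromorphic differential on $C'$. Up to a constant, its expansion at $\pi(p_1)$ is $\rho\,w_1w_2\,dz$, for a fixed $\rho\in1+z^{-1}\C[[z^{-1}]]$.

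In the unramified case there is no other pole. In the ramified case there is at most a simple pole at $b$. Its residue is a constant times the square of the value of $w$ at $\pi^{-1}(b)$. By the residue theorem $Q_\rho$ has rank at most one on $W$, and Proposition \ref{converse} applies.
\end{proof}

\begin{Proposition}\label{genus2}
There is a tau function \eqref{theta} of genus 2 such that every $F_n$ is a nonzero entire square with zeros, but \eqref{square} holds for no large BKP tau function.
\end{Proposition}
\begin{proof}
Let $E$ be an elliptic curve with flat coordinate $u$, and let $b_2-b_1\in E$ have order 2. Let $\pi:C\to E$ be a double cover branched at $b_1,b_2$, with ramification points $r_1,r_2$. Then $g=2$ and $K_C\sim r_1+r_2$. If $2r_1\sim2r_2$, then $2r_1$ is canonical and $r_1\sim r_2$, which is impossible. So $2r_1\not\sim2r_2$.

Take $\mathcal L=\mathcal O(r_1)$, unramified points $p_1,p_2$ with $\pi(p_2)-\pi(p_1)=b_2-b_1$, and the coordinates $z^{-1}=u-u(\pi(p_a))$. Then $\pi^*du\in\Omega$. If $\dim\Omega=2$, the construction of Step 2 above would make $C$ a nontrivial cover of a curve of genus 2, which is impossible. So $V$ is the tangent line of the elliptic curve $P=\ker\Nm$.

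Put $j=1$ for even $n$ and $j=2$ for odd $n$. Then $e+n\Delta+P=\Nm^{-1}(b_j)$. The curve $\Theta=C$ cuts the divisor $\pi^*b_j=2r_j$ on this translate. Hence $F_n$ is an entire square. Its divisor is the pullback of twice the point
\[
u_n=r_j-r_1-n\Delta\in P .
\]
In the group $P$ we have
\begin{equation}\label{abel}
u_1+u_{-1}-2u_0=2(r_2-r_1)\ne0 .
\end{equation}

Every lift satisfies, on the antidiagonal,
\[
\big(\partial/\partial t^{(1)}_1+\partial/\partial t^{(2)}_1\big)\tau_0=\pm2\,\tau^B_1\tau^B_{-1}.
\]
This is the term of order $z^{-1}$ in the Miwa shift formulas of \cite[Section 5]{LO}. Suppose that \eqref{square} holds for our $\tau$. By Proposition \ref{converse} there is then a constant $c$ such that
\[
G=\tfrac12\big(\partial/\partial t^{(1)}_1+\partial/\partial t^{(2)}_1\big)\log\tau_0-c
\]
satisfies $G^2=F_1F_{-1}/F_0^2$ on the antidiagonal.

Keep only one time $s_k$ with $U_k^{(1)}\ne U^{(2)}_k$. It is a coordinate on the universal cover of $P$. By \eqref{theta} and \eqref{abel}, $G^2$ is a nonconstant elliptic function on $P$. By \eqref{theta}, a period changes $G$ by an additive constant. This constant is zero, since $G^2$ is periodic and nonconstant. So $G$ is elliptic, with divisor $(u_1)+(u_{-1})-2(u_0)$. By Abel's theorem this contradicts \eqref{abel}.
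\end{proof}

\section{The two-sided BKP and the small BKP hierarchy}

\paragraph{Two-sided tau functions.}
Up to signs, the two-sided tau function $\tau_{n,m,l}(t^{(1)},t^{(2)};\bar t^{(1)},\bar t^{(2)})$ of \cite[Section 6]{LO} is a four-component KP tau function with charges $(n,l-n,-m,m-l)$; see \cite[Appendix A.2]{LO}. Its restriction is $\tau_{n,m,0}(s,-s;\bar s,-\bar s)$. For $g=h\hat h$ this is, up to sign, the square of the 2-BKP tau function of $h$ \cite[Proposition 3]{LO}.

For an invertible group element acting on the two-component Fock space, every value of $l$ occurs. So (C) holds, and Proposition \ref{rigid} gives the two-sided converse.

\begin{Corollary}
Suppose that the two-sided tau function of such a group element has the same restriction as that of $h\hat h$. Then, up to transposition, it equals the tau function of $h\hat h$ multiplied by
\[
\kappa^l\exp\sum_k\big(c_k(t^{(1)}_k+t^{(2)}_k)+\bar c_k(\bar t^{(1)}_k+\bar t^{(2)}_k)\big)
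\]
for some constants $\kappa,c_k,\bar c_k$.
\end{Corollary}

\paragraph{The small BKP hierarchy.}
The original relation of \cite{DJKM} has converses of the same kind. For a one-component tau function put $\tau^T(t)=\tau(t_1,-t_2,t_3,-t_4,\dots)$.

\begin{Proposition}\label{small}
Let $\tau,\tilde\tau$ be KP tau functions.
\begin{enumerate}
\item[(a)] If $\tilde\tau(t_o)=\tau(t_o)$, then $\tilde\tau$ equals $\tau$ or $\tau^T$ times $\exp\sum_kc_kt_{2k}$, for some constants $c_k$.
\item[(b)] If $\tau$ is a polynomial and $\tau(t_o)=f^2$ for a polynomial $f$, then $f$ is a small BKP tau function.
\end{enumerate}
\end{Proposition}
\begin{proof}
By Lemma \ref{lead}, $\tau(t_o)\ne0$. Put $k(x,y)=\tau(t_o+[x]-[-y])$. Transposition exchanges $x$ and $y$. Formula \eqref{wick} specializes to
\begin{equation}\label{fay}
\det\Big(\frac{k(x_i,x_j)}{(x_i+x_j)\,\tau(t_o)}\Big)=\det\Big(\frac1{x_i+x_j}\Big)\,\frac{\tau(t_o+2\sum_i[x_i]_o)}{\tau(t_o)} .
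\end{equation}

(a) Take four variables $x_i$. By \eqref{fay}, the matrices on the left for $\tau$ and $\tilde\tau$ have the same principal minors. Each off-diagonal entry has a pole on $x_i+x_j=0$, so Loewy's hypotheses hold as in \eqref{minor}. As in Step 2 of the proof of Proposition \ref{rigid}, after a possible transposition we have $\tilde k/k=d(x)/d(y)$ with $d(0)=1$. Setting $y=-x$ shows that $d$ is even. Step 3 of that proof, with the odd times in place of $s$, finishes the argument.

(b) We may assume that $\tau$ is not constant. Let a subscript $x$ denote the shift by $2[x]_o$, and put
\[
p(x,y)=\frac{(x+y)f_xf_y+(x-y)ff_{xy}}{2x}.
\]
This is a polynomial, since the numerator vanishes at $x=0$. For two variables, \eqref{fay} reads
\[
k(x,y)\,k(y,x)=p(x,y)\,p(y,x).
\]
Both factors on the left are irreducible by Lemma \ref{irred}, and both factors on the right are nonconstant. Also $k(x,x)=p(x,x)$. So, after a possible transposition, $k=p$.

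Put $w(t_o,z)=e^{\xi(t_o,z)}f(t_o-2[z^{-1}]_o)/f(t_o)$. The identity $k=p$ at $(z^{-1},0)$ and at $(x,-z^{-1})$ gives
\begin{align*}
e^{-\xi(t_o,z)}\tau(t_o+[z^{-1}])&=f^2\,w(t_o,-z),\\
e^{\xi(t_o+[x],z)}\tau(t_o+[x]-[z^{-1}])&=\frac{ff_x}{2xz}\big(w(t_o+2[x]_o,z)-w(t_o,z)\big).
\end{align*}
The KP bilinear identity at the times $t_o+[x]$ and $t_o'$ now says that the rational function
\[
\res z^{-1}w(t_o,z)\,w(t'_o,-z)
\]
is invariant under $t_o\mapsto t_o+2[x]_o$. So it is independent of $t_o$, and it equals its value 1 at $t_o=t'_o$. This is the BKP bilinear identity.
\end{proof}

\section{An example: the semi-infinite Toda lattice}

Let $M=(M_{ij})_{i,j\ge0}$ be any matrix, and let $v=\exp\big(\sum M_{ij}\psi^{\dag(2)}_{-1-j}\psi^{(1)}_i\big)|0\rangle$. Then $\tau_n=0$ for $n<0$, and
\[
\tau_n=\det\Big(\sum_{k,l\ge0}M_{i+k,j+l}\,S_k(t^{(1)})S_l(-t^{(2)})\Big)_{i,j=0}^{n-1},\qquad n\geq0 .
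\]
Call $M$ quasi-skew symmetric if $M+M^T$ has rank at most one. Such matrices satisfy \eqref{square} by \cite[Section 7]{LO}.

\begin{Proposition}
Relation \eqref{square} holds for some large BKP tau function if and only if $M$ is quasi-skew symmetric. This is the case as soon as the single series $F_1$ is divisible by the square of a nonzero series without constant term.
\end{Proposition}
\begin{proof}
The space $W$ is spanned by $(z^j,0)$ and $(-\sum_iM_{ij}z^{-1-i},z^j)$, $j\ge0$. If $Q_\rho$ has rank at most one on $W$, then the isotropic vector $(1,0)$ lies in its kernel. This gives $\res\rho z^j=0$ for all $j\geq 0$, so $\rho=1$. In terms of the coefficients of $w_2$ we have $Q_1=-\sum M_{ij}w_{2,i}w_{2,j}$. Proposition \ref{converse} gives the first claim.

Next, $F_1=\sum M_{ij}S_iS_j$, where $S_0=1$ and $S_1,S_2,\dots$ can be used as coordinates. Set $S_k=0$ for $k>N$. For large $N$ the repeated factor stays nonzero. So the remaining polynomial, of degree at most 2, is zero or nonreduced. It is therefore the square of an affine function. Thus all truncations of $M+M^T$ have rank at most one.
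\end{proof}

The zero cannot be dispensed with. For $M_{ij}=p^iq^j$ with $p\ne q$, we have $F_0=1$ and $F_1=e^{\xi(s,p)+\xi(s,q)}$, and the other $F_n$ vanish. All of these are entire squares, but $M+M^T$ has rank 2.

\section{Outlook}

Propositions \ref{rigid} and \ref{converse} hold on the whole two-component Sato Grassmannian. The perfect square criterion does not extend to all entire tau functions, by Proposition \ref{genus2}. We have not classified the exceptions. Singular curves are the natural next case.

\appendix
\section{Appendices}

\subsection{Wick's rule and Loewy's theorem}\label{appwick}

For the kernel \eqref{kernel}, the generalized Wick theorem and bosonization (see \cite{AZ}) give
\begin{equation}\label{wick}
\det\big(K^{a_ib_j}(z_i,w_j)\big)_{i,j=1}^k
=\Gamma\cdot\frac{\tau_{\bn}\big(s-\sum_i[z_i^{-1}]_{a_i}+\sum_i[w_i^{-1}]_{\bar b_i}\big)}{\tau_\bm(s)},
\qquad \bn=\bm-\sum_ie_{a_i}+\sum_ie_{\bar b_i}.
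\end{equation}
Here the $e_a$ are the unit vectors, and $\Gamma$ does not depend on $v$. Up to a sign and a monomial,
\[
\Gamma=\prod_{i<j,\ a_i=a_j}(z_i-z_j)\prod_{i<j,\ b_i=b_j}(w_i-w_j)\Big/\prod_{a_i=\bar b_j}(z_i-w_j).
\]
The formula also holds for $r=1$, with $\bar1=1$. Power sums are algebraically independent. So, for fixed $\bn$, a power series in $t$ is determined by its values at the shifts occurring in \eqref{wick}.

\medskip\noindent
\textbf{Loewy's theorem} \cite{Lo}. \emph{Let $A,B$ be square matrices of size at least 4 over a field, with equal corresponding principal minors. Suppose that $A$ is irreducible, that is, $A[I,J]\ne0$ for every partition of the indices into nonempty sets $I,J$. Suppose also that $A[I,J]$ or $A[J,I]$ has rank at least 2 for every such partition with $|I|,|J|\ge2$. Then $B=DAD^{-1}$ or $B=DA^TD^{-1}$ for an invertible diagonal matrix $D$.}

\subsection{Theta divisors and Prym varieties}\label{appcurves}

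The divisor $\Theta$ is ample, and $\dim\mathrm{Sing}\,\Theta\le g-3$. Its smooth points are the classes of the divisors $D$ with $h^0(D)=1$. Near such a point the Abel map $C^{(g-1)}\to\Theta$ is an isomorphism, and $d\theta$ is a nonzero holomorphic differential vanishing on $D$ \cite{ACGH}.

For a covering $\pi:C\to C'$, the Prym variety $P$ is the identity component of $\ker\Nm\subset J(C)$. The kernel of the polarization induced on $P$ is $P\cap\pi^*J(C')$ \cite[Chapter 12]{BL}.

For a ramified double cover, $\ker\Nm$ is connected. For an unramified double cover it has two components, and the difference of the two points of a fibre is not in $P$ \cite{Mu}.

\end{document}
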